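# A short proof of Weimar's theorem on the lack of interior regularity for the p-Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weimar showed that, for $p\ge2$, a right-hand side of smoothness $-1+\lambda$ can produce a solution of the $p$-Poisson equation whose Besov smoothness is essentially limited to $1+\lambda/(p-1)$, whatever the integrability exponent. We prove the full theorem from one elementary lemma about rescaled copies of a single smooth bump. The upper bound in the lemma is a geometric series, and the lower bound comes from shifting the bumps into empty space.

## 1. Introduction

Let $\Omega\subseteq\mathbb R^d$ be a nonempty open set and let $1<p<\infty$. Put $A(\xi)=|\xi|^{p-2}\xi$, with components $A_1,\dots,A_d$. Let $W^1_{p,0}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^1_p(\Omega)$, and let $W^{-1}_{p'}(\Omega)$ be its dual. The *weak solution* for $f\in W^{-1}_{p'}(\Omega)$ is the function $u\in W^1_{p,0}(\Omega)$ with

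$$-\operatorname{div}A(\nabla u)=f\quad\text{in }\mathcal D'(\Omega).$$

It is unique because $A$ is strictly monotone. As in [W], the Besov space $B^t_{\rho,q}(\Omega)$ consists of the restrictions to $\Omega$ of elements of $B^t_{\rho,q}(\mathbb R^d)$. We write $\|\cdot\|_\rho$ for the norm of $L_\rho(\mathbb R^d)$ and set $1/\infty=0$.

**Theorem 1** (Weimar [W, Theorem 1.3]). *Let $2\le p<\infty$, $0<\varepsilon<1/p$, $\varepsilon(p-1)<\lambda<1-\varepsilon$ and $1<\mu\le\infty$. There is a right-hand side*

$$f\in B^{-1+\lambda}_{\mu,\infty}(\Omega)\cap W^{-1}_{p'}(\Omega)$$

*such that $f$ and its weak solution $u$ have compact support in $\Omega$, and each of the triples*

$$(g,s,\nu)=\Big(u,\ 1+\frac{\lambda}{p-1},\ \mu(p-1)\Big),\qquad (g,s,\nu)=\big(A_i(\nabla u),\ \lambda,\ \mu\big),\quad 1\le i\le d, \tag{1}$$

*satisfies*

$$g\in\begin{cases}
B^{s-\varepsilon}_{\rho,q}(\Omega)\setminus B^{s}_{\rho,q}(\Omega)&\text{if }\nu<\rho\le\infty,\ 0<q\le\infty,\\[2pt]
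B^{s}_{\rho,\infty}(\Omega)\setminus B^{s}_{\rho,q}(\Omega)&\text{if }\rho=\nu,\ 0<q<\infty,\\[2pt]
B^{s}_{\rho,q}(\Omega)\setminus B^{s+\varepsilon}_{\rho,q}(\Omega)&\text{if }1\le\rho<\nu,\ 0<q\le\infty.
\end{cases}\tag{2}$$

Weimar states this for $\mathbb R^d$, bounded Lipschitz domains and intervals. Our proof works for every nonempty open set.

### Previous work

On bounded Lipschitz domains, Savaré [Sa] proved that $f\in W^{-1+\lambda}_{p'}$ implies $u\in W_p^{1+\lambda/(p-1)}$ for $p>2$ and $0<\lambda<1/p'$. Theorem 1 shows that this exponent is optimal. The power functions used as sharpness examples in [BS] and [M, §6] do not give Theorem 1, because they gain a fixed amount of smoothness when $\rho$ is lowered.

The only proof of Theorem 1 that I know of is Weimar's, which builds on a construction of Simon [Si]. It goes through seven auxiliary statements and has three main stages.

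1. It computes the modulus of continuity of a one-dimensional train of piecewise power functions by a long case analysis.
2. It subtracts a translate, integrates and rotates. The regularity is carried to $\mathbb R^d$ by lifting, multiplier and embedding theorems, and by the theory of radial Besov functions of Sickel, Skrzypczak and Vybíral [SSV].
3. It obtains the regularity of $f$ from duality of Besov spaces on domains.

### What is new

We build $u$ directly in $\mathbb R^d$ from one arbitrary smooth bump. The cube $[2^{-j},2^{1-j})^d$ is filled with a grid of copies of mesh size $2^{-mj}$, where $m$ is a large fixed integer. The norm of each generation is then given by an exact formula, and $u$ and $A(\nabla u)$ are functions of the same form. One short lemma treats both, for all $d$, $\rho$ and $q$ at once. The case analysis, radial function theory, multipliers, embeddings and duality are not needed.

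**Section 2 is the complete proof of Theorem 1.** Section 3 is a supplement. It derives Weimar's companion theorem for $\lambda=1$ from the same example. It also extends Theorem 1 to all $p>1$ and $\lambda>0$, with the exact smoothness for every $0<\rho\le\infty$.

The idea of a train of shrinking bumps, on which a power nonlinearity changes the decay rate of the heights, comes from [Si] and [W]. Sums of disjoint rescaled bumps, and the estimate (5) for them, are standard tools. Kim [K, §2] recently used both for a different question, the failure of $W^{1,2}$ regularity of nonlinear gradient fields. Our function can also be viewed as a discrete version of the classical chirp $|x|^a\sin|x|^{-b}$. The contribution here is the short route from these elementary ideas to the whole of Theorem 1.

### Facts used

Write $\Delta_hG(x)=G(x+h)-G(x)$ and $\omega_k(G,r)_\rho=\sup_{|h|\le r}\|\Delta_h^kG\|_\rho$. The proof of Theorem 1 uses two textbook facts about Besov spaces.

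**(F1)** Let $1\le\rho\le\infty$, $0<q\le\infty$, $k\in\mathbb N$ and $0<t<k$. Then $G\in B^t_{\rho,q}(\mathbb R^d)$ if and only if $G\in L_\rho(\mathbb R^d)$ and

$$\big(2^{nt}\,\omega_k(G,2^{-n})_\rho\big)_{n\ge0}\in\ell_q .$$

This is the classical description by differences [T1, §2.5.12], written in dyadic form.

**(F2)** For $t\in\mathbb R$ and $0<\rho,q\le\infty$, each $\partial_i$ maps $B^t_{\rho,q}(\mathbb R^d)$ into $B^{t-1}_{\rho,q}(\mathbb R^d)$ [T1, §2.3.8]. By restriction, the same holds on $\Omega$.

## 2. Proof of Theorem 1

### The construction

After a translation we may assume $0\in\Omega$. Fix $J\in\mathbb N$ with $[0,2^{1-J}]^d\subset\Omega$. Let $m\in\mathbb N$, to be chosen below, and put

$$\delta=d/m,\qquad r_j=2^{-mj},\qquad Q_j=[2^{-j},2^{1-j})^d\qquad(j\ge J).$$

The cubes $Q_j$ are disjoint, and $|Q_j|=r_j^{\delta}$. Divide $Q_j$ into congruent cubes $z+r_j[0,1)^d$, called its *cells*. There are $r_j^{\delta-d}$ of them.

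For $a>0$ and a scalar or vector function $\psi$ with compact support in $(0,\frac13)^d$, define

$$(T_a\psi)(z+r_jy)=r_j^{\,a}\,\psi(y),\qquad y\in[0,1)^d,$$

on every cell of every $Q_j$. Put $T_a\psi=0$ elsewhere.

Let $g=T_a\psi$ and $g_j=\mathbf 1_{Q_j}\,g$, so that $g=\sum_jg_j$. If $\psi\in C^k$, then $g_j\in C_c^k(\Omega)$. Changing variables in each cell gives

$$\|\nabla^l g_j\|_\rho=r_j^{\,a-l+\delta/\rho}\,\|\nabla^l\psi\|_\rho\qquad(0\le l\le k,\ 0<\rho\le\infty). \tag{3}$$

**Lemma 2.** *Let $k\in\{1,2\}$, $0\ne\psi\in C^k_c((0,\frac13)^d)$, $a>0$ and $1\le\rho\le\infty$. Suppose that $\sigma:=a+\delta/\rho<k$. Then, for $0<t<k$ and $0<q\le\infty$, the function $g=T_a\psi$ satisfies*

$$g\in B^t_{\rho,q}(\Omega)\iff t<\sigma,\ \text{ or }\ t=\sigma\text{ and }q=\infty. \tag{4}$$

*Proof.* ($\Leftarrow$) The function $g$ is bounded and compactly supported, so $g\in L_\rho$. The norm $\|\Delta_h^kg_j\|_\rho$ is at most $2^k\|g_j\|_\rho$. By the fundamental theorem of calculus, it is also at most $|h|^k\|\nabla^kg_j\|_\rho$. Hence (3) gives

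$$\|\Delta_h^kg\|_\rho\le C\sum_{r_j\le|h|}r_j^{\sigma}+C|h|^k\sum_{r_j>|h|}r_j^{\sigma-k}\le C'|h|^\sigma, \tag{5}$$

since both sums are geometric and $0<\sigma<k$. The sequence in (F1) is therefore $O(2^{n(t-\sigma)})$, so it lies in $\ell_q$ in the stated cases.

($\Rightarrow$) Let $G\in B^t_{\rho,q}(\mathbb R^d)$ agree with $g$ on $\Omega$, and take $h=\frac13r_je_1$. If $g_j(x)\neq0$, then $x$ lies in the first third of its cell in the direction $e_1$. The points $x+h$ and $x+2h$ lie in the other two thirds of that cell, where $g=0$. Thus $|\Delta_h^kG|\ge|g_j|$ almost everywhere, and (3) gives

$$\omega_k(G,r_j)_\rho\ge\|g_j\|_\rho=r_j^\sigma\|\psi\|_\rho .$$

So for every $n=mj$ with $j\ge J$, the $n$-th term of the sequence in (F1) is at least $2^{n(t-\sigma)}\|\psi\|_\rho$. That sequence lies in $\ell_q$, which forces $t<\sigma$, or $t=\sigma$ and $q=\infty$. ∎

### Proof of the theorem

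Choose $m>d/\varepsilon$, so that $\delta<\varepsilon$. The hypotheses give

$$\varepsilon<\frac{\lambda}{p-1}\le\lambda<1-\varepsilon. \tag{6}$$

Take any real-valued $0\ne\varphi\in C_c^\infty((0,\frac13)^d)$ and set

$$\alpha=\lambda-\frac\delta\mu>0,\qquad u=T_{1+\alpha/(p-1)}\,\varphi,\qquad f=-\operatorname{div}A(\nabla u). \tag{7}$$

*The equation.* The pieces $u_j=\mathbf 1_{Q_j}u$ are smooth and supported in one compact subset of $\Omega$. By (3), the series $\sum u_j$ and $\sum\nabla u_j$ converge uniformly. Hence $u\in C_c^1(\Omega)\cap W^1_{p,0}(\Omega)$ and $\nabla u=T_{\alpha/(p-1)}\nabla\varphi$. Since $A(c\xi)=c^{p-1}A(\xi)$ for $c\ge0$,

$$A(\nabla u)=T_\alpha\big(A(\nabla\varphi)\big). \tag{8}$$

This field is bounded and compactly supported in $\Omega$. So $f$ has compact support in $\Omega$, and $f\in W^{-1}_{p'}(\Omega)$ by Hölder's inequality. By definition, $u$ is its weak solution.

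*Regularity of $u$ and $A(\nabla u)$.* The map $A$ is $C^1$ because $p\ge2$, so $A_i(\nabla\varphi)\in C^1_c((0,\frac13)^d)$. This function is not identically zero, since $\partial_i\varphi\equiv0$ and compact support would force $\varphi\equiv0$.

We use Lemma 2 with $k=2$ for $u$ and, by (8), with $k=1$ for $A_i(\nabla u)$. The values of $\sigma$ are $1+\frac{\alpha}{p-1}+\frac\delta\rho$ and $\alpha+\frac\delta\rho$, respectively. In the notation (1), both are

$$\sigma=s+\delta\Big(\frac1\rho-\frac1\nu\Big). \tag{9}$$

Since $\rho,\nu\ge1$ and $\delta<\varepsilon$, (6) gives

$$0<s-\varepsilon<\sigma<s+\varepsilon<k .$$

Thus the lemma applies with $t=s-\varepsilon$, $t=s$ and $t=s+\varepsilon$. By (9), we have $\sigma<s$ if $\rho>\nu$, $\sigma=s$ if $\rho=\nu$, and $\sigma>s$ if $\rho<\nu$. In these three cases, (4) gives the three lines of (2).

*Regularity of $f$.* The case $\rho=\mu$ gives $A_i(\nabla u)\in B^\lambda_{\mu,\infty}(\Omega)$ for every $i$. By (F2), $f\in B^{-1+\lambda}_{\mu,\infty}(\Omega)$. ∎

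## 3. Supplement: further results from the same example

### The endpoint λ = 1

**Theorem 3** (Weimar [W, Theorem 1.6]). *Let $2<p<\infty$, $0<\varepsilon<\min\{\frac1{p-1},1-\frac1{p-1}\}$ and $1<\mu\le\infty$. There is a compactly supported $f\in W^{-1}_{p'}(\Omega)$, with compactly supported weak solution $u$, such that:*

1. *$u$ satisfies (2) with $s=1+\frac1{p-1}$ and $\nu=\mu(p-1)$;*
2. *for $1<\rho<\infty$, $A(\nabla u)\in W^1_\rho(\Omega)^d$ if and only if $\rho<\mu$;*
3. *$f\in L_\rho(\Omega)$ for $0<\rho<\mu$, and $f\in L_\infty(\Omega)$ if $\mu=\infty$.*

*Proof.* Use (7) with $\lambda=1$ and $m>d/\varepsilon$. We still have $\alpha>0$ and $0<s-\varepsilon<s+\varepsilon<2$. So the equation and assertion 1 follow as before.

Put $F=A(\nabla u)$ and $F_j=\mathbf 1_{Q_j}F$. By (3) and (8),

$$\|\nabla F_j\|_\rho=c_\rho\,r_j^{\delta(1/\rho-1/\mu)},\qquad c_\rho>0 .$$

Taking $\rho=1$ shows that $\sum F_j$ converges in $W_1^1$, so $\nabla F=\sum\nabla F_j$. The supports are disjoint, so $\|\nabla F\|_\rho$ is the $\ell_\rho$ norm of the displayed sequence. This is finite exactly when $\rho<\mu$ or $\rho=\mu=\infty$. Since $F$ is bounded with compact support and $f=-\operatorname{div}F$, assertions 2 and 3 follow. ∎

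### All exponents

With a particular bump, the example has the smoothness (9) for all parameters.

**Theorem 4.** *Let $1<p<\infty$, $\lambda>0$ and $0<\mu\le\infty$. Let $m\in\mathbb N$ be so large that $\delta=d/m$ satisfies $\delta/\mu<\lambda$. There is $f\in B^{-1+\lambda}_{\mu,\infty}(\Omega)\cap W^{-1}_{p'}(\Omega)$, with weak solution $u$, such that:*

1. *$f$ and $u$ have compact support in $\Omega$ and are $C^\infty$ away from one point;*
2. *for each triple in (1), the equivalence (4) holds for all $t\in\mathbb R$ and $0<\rho,q\le\infty$, with $\sigma$ given by (9).*

For $\delta<\varepsilon$, this contains the extension to $\rho<1$ indicated in [W, Remark 1.4].

Differences no longer describe all the spaces involved, so we replace (F1) by the description through local means [T2, Theorem 1.10].

**(F3)** Let $t\in\mathbb R$ and $0<\rho,q\le\infty$, and let $N\in\mathbb N$ satisfy $2N>\max\{t,d/\rho\}$. Let $K_0\in C^\infty$ be supported in the unit ball, with $\int K_0\ne0$. For $n\ge1$ put $K_n=2^{nd}(\Delta^NK_0)(2^n\,\cdot)$, where $\Delta$ is the Laplacian. A tempered distribution $G$ lies in $B^t_{\rho,q}(\mathbb R^d)$ if and only if $(2^{nt}\|K_n*G\|_\rho)_{n\ge0}\in\ell_q$.

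*Proof of Theorem 4.* Let $\eta(r)=\exp\big(-1/[(r-\frac1{12})(\frac18-r)]\big)$ on $(\frac1{12},\frac18)$, and $\eta=0$ elsewhere. With $c=(\frac16,\dots,\frac16)$, put

$$\varphi(y)=\int_{|y-c|}^\infty\eta(r)\,dr,\qquad\text{so that}\qquad A(\nabla\varphi)(y)=-\eta(|y-c|)^{p-1}\frac{y-c}{|y-c|}.$$

Every positive power of $\eta$ is smooth. Hence $\varphi$ and all $A_i(\nabla\varphi)$ are nonzero elements of $C_c^\infty((0,\frac13)^d)$.

Define $u$ and $f$ by (7). The equation and (8) hold as before. Both $u$ and $f$ are smooth away from $0$, since the cubes $Q_j$ accumulate only there. In view of (F2), it remains to prove (4), for all $t,\rho,q$, when

$$g=T_a\psi,\qquad 0\neq\psi\in C_c^\infty((0,\tfrac13)^d),\qquad a>0,\qquad\sigma=a+\delta/\rho.$$

Choose $N$ in (F3) so that also $2N>\sigma$.

*Upper bound.* If $r_j\ge2^{-n}$, moving $\Delta^N$ onto $g_j$ gives $|K_n*g_j|\le Cr_j^a(2^nr_j)^{-2N}$. The support of $K_n*g_j$ has measure at most $3^dr_j^\delta$.

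The sum $R$ of the remaining $g_j$ is bounded by $C2^{-na}$ and supported in $[0,2^{1-n/m}]^d$. So $|K_n*R|\le C2^{-na}$, and the support of $K_n*R$ has measure at most $4^d2^{-n\delta}$. With $\theta=\min\{1,\rho\}$, it follows that

$$\|K_n*g\|_\rho^\theta\le C\sum_{r_j\ge2^{-n}}\big(r_j^{\sigma}(2^nr_j)^{-2N}\big)^\theta+C2^{-n\sigma\theta}\le C'2^{-n\sigma\theta}.$$

*Lower bound.* Let $G$ be any tempered distribution that agrees with $g$ on $\Omega$. Fix $l\ge1$ with $2^{1-l}<\operatorname{dist}(\operatorname{supp}\psi,\partial[0,1]^d)$, and let $n=mj+l$ with $j\ge J$.

Consider a cell $z+r_j[0,1)^d$ of $Q_j$ and a point $y\in\operatorname{supp}(K_l*\psi)$. The closed ball of radius $2^{-n}$ about $z+r_jy$ lies inside this cell. Therefore

$$(K_n*G)(z+r_jy)=r_j^a\,(K_l*\psi)(y).$$

Using all cells of $Q_j$, we obtain $\|K_n*G\|_\rho\ge r_j^\sigma\|K_l*\psi\|_\rho$. Here $K_l*\psi\ne0$, because its Fourier transform is a product of two nonzero entire functions.

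Thus $\|K_n*g\|_\rho=O(2^{-n\sigma})$, while every extension $G$ satisfies $\|K_n*G\|_\rho\ge c_0\,2^{-n\sigma}$ for some $c_0>0$ and infinitely many $n$. Now (F3) gives (4). ∎
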